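\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\alt}{\mathcal{A}}
\newcommand{\linalt}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}

\title{\textbf{Obvious group manipulations and dictatorship:\\ a direct proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arribillaga, Bonifacio and Fioravanti show that, with three or more
alternatives, dictatorships are the only onto tops-only voting rules
that are not obviously manipulable by groups. Their proof establishes
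group strategy-proofness and then invokes the Gibbard--Satterthwaite
theorem. We give a shorter proof that relies on no other result.
Immunity to obvious group manipulation means that the supporters of a
winner can restore it after any change in the remaining votes. Two
profiles, each with three blocks of voters, then identify the dictator.
\end{abstract}

\section{Introduction}\label{sec:intro}

With three or more alternatives and unrestricted preferences, an onto
voting rule is either dictatorial or manipulable
\citep{gibbard1973,satterthwaite1975}. One response is to exclude only
the manipulations that are \emph{obvious} in the sense of
\citet{troyan2020}, those that improve a voter's best or worst possible
outcome. Many rules that depend only on the voters' tops meet this
weaker requirement \citep{arribillaga2024}.
\citet[Theorem~2]{abf2026}, henceforth ABF, prove that dictatorship
returns once coalitions are admitted. For an onto tops-only rule, four
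properties coincide: being not obviously manipulable by groups (NOMG),
efficiency together with a veto condition on coalitions, group
strategy-proofness, and dictatorship.

This note gives a simpler proof of the whole equivalence, under the
same hypotheses (Theorem~\ref{thm:main}). ABF first characterize the
coalitions that have no obvious manipulation. They then derive group
strategy-proofness in four steps, and finish with the
Gibbard--Satterthwaite theorem. We show that the dictator can be found
halfway through those four steps, by looking at one more profile.

Say that a set of voters \emph{can restore} an alternative if, after
seeing everyone else's votes, it can always vote so as to elect that
alternative. Under an NOMG rule the supporters of a winner can restore
it. Otherwise the remaining voters, who may all rank it last, would
have an obvious manipulation. This property alone implies dictatorship
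(Proposition~\ref{prop:restore}). A first profile shows that disjoint
sets cannot restore different alternatives. A second shows that some
single voter can restore two different alternatives. She must therefore
be among the supporters of every winner.

We never have to show that a coalition can force an outcome, or that a
deviation leaves the winner unchanged. Group strategy-proofness comes
at the end, as an immediate consequence of dictatorship.

\paragraph{Related literature.}
The theorem is due to ABF, and so is one of the two ideas in our proof.
Step~1 of Proposition~\ref{prop:restore} condenses the first two steps
of their argument, on minimal winning supports and their intersections.
The routine implications in Theorem~\ref{thm:main} are also argued
essentially as in their paper. Our contribution is the passage from the
intersection property straight to the dictator, which replaces their
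last two steps and the Gibbard--Satterthwaite theorem. The definition
of obvious group manipulation was introduced independently by ABF and
by \citet{doi2026}.

The ability to restore an alternative is $\beta$-effectivity for a
singleton, in the language of \citet{moulin1982}. Splitting a minimal
coalition with the help of a third alternative is the classical group
contraction argument for Arrow's theorem \citep[see][]{sen1986}, which
\citet{ninjbat2018} adapts to the Gibbard--Satterthwaite theorem. The
closest use of it that we know is \citet[Lemma~1]{bonifacio2026}, which
builds on the dictatorial profiles of \citet{bonifacio2024}. That lemma,
stated for social welfare rules, obtains a dictator when the outcome is
always someone's report and no agent with a different report can alter
it. Its proof moves one agent out of a smallest winning support, as our
Step~2 does. The lemma could take the place of the
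Gibbard--Satterthwaite theorem in ABF's proof, but its stability
hypothesis would have to be established first, through their third
step. Proposition~\ref{prop:restore} needs no such hypothesis.

\paragraph{Organization.}
Sections~\ref{sec:model} and~\ref{sec:obvious} recall the definitions.
The proof is in Section~\ref{sec:tops}, and
Section~\ref{sec:conclusion} comments on what it uses.

\section{Preliminaries}\label{sec:model}

A set $N=\{1,\ldots,n\}$ of $n\geq2$ voters chooses from a finite set
$\alt$ of $m$ alternatives. Voter $i$'s preference $P_i$ is any element
of $\linalt$, the set of strict linear orders on $\alt$, and its best
alternative is her \emph{top} $t(P_i)$. A \emph{coalition} is a
nonempty set $C\subseteq N$, and it is \emph{proper} if $C\neq N$. We
split a profile $P\in\linalt^N$ as $(P_C,P_{-C})$.

A \emph{rule} is a map $f:\linalt^N\to\alt$. It is
\begin{itemize}
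\item \emph{efficient} if at no profile $P$ do all voters prefer one
      and the same alternative to $f(P)$;
\item \emph{group strategy-proof} if there are no profile $P$,
      coalition $C$ and report $P'_C\in\linalt^C$ with
      $f(P'_C,P_{-C})\,P_i\,f(P)$ for all $i\in C$;
\item \emph{dictatorial} if some voter $d$ satisfies $f(P)=t(P_d)$ at
      all profiles;
\item \emph{tops-only} if $f(P)$ is determined by
      $(t(P_1),\ldots,t(P_n))$.
\end{itemize}

We identify a tops-only rule with the map $f:\alt^N\to\alt$ that it
induces. The entries of $\bt\in\alt^N$ are called \emph{votes}, and
$f(\bt)$ is the \emph{winner}. The \emph{supporters} of $x$ at $\bt$
form the set $S_x(\bt)=\{i\in N:t_i=x\}$. The symbol $x^S$ indicates
that everyone in the possibly empty set $S$ votes for $x$.

\section{Obvious group manipulations}\label{sec:obvious}

A coalition $C$ that reports $P_C$ without knowing the other reports
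faces the \emph{option set}
\[
 O(P_C)=\{f(P_C,P_{-C}):P_{-C}\in\linalt^{N\setminus C}\}.
\]
In particular, $O(P_N)=\{f(P)\}$. The report \emph{vetoes} the
alternatives that lie outside this set.

\begin{definition}\label{def:obvious}
A coalition $C$ with true preferences $P_C$ has an \emph{obvious group
manipulation} $P'_C$ if either
\begin{itemize}[leftmargin=3em]
\item[(W)] some $x\in O(P_C)$ is worse, for every member of $C$, than
           all elements of $O(P'_C)$; or
\item[(B)] some $y\in O(P'_C)$ is better, for every member of $C$,
           than all elements of $O(P_C)$.
\end{itemize}
A rule that admits no such manipulation is \emph{NOMG}.
\end{definition}

Under a tops-only rule, option sets depend only on the members' votes,
so we may write $O(\bt_C)$ for $\bt_C\in\alt^C$. The following
condition of ABF appears in the statement of the theorem.

\begin{definition}\label{def:cv}
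Under a tops-only rule, a coalition $C$ satisfies the \emph{conditional
veto} if each alternative $x$ that is vetoed by some report of $C$ is
vetoed by all the reports of $C$ that contain no vote for $x$.
\end{definition}

\section{Tops-only rules}\label{sec:tops}

The main part of the argument concerns maps $f:\alt^N\to\alt$ and makes
no reference to preferences.

\begin{definition}\label{def:restore}
A set $S\subseteq N$ \emph{can restore} $x$ if every $\bt\in\alt^N$ can
be turned into some $\bt'$ with $f(\bt')=x$ by changing no vote
outside~$S$.
\end{definition}

\begin{proposition}\label{prop:restore}
Let $m\geq3$ and let $f:\alt^N\to\alt$ be non-constant. Suppose that
\begin{equation}\label{eq:R}
 \text{whenever } f(\bt)=x, \text{ the set } S_x(\bt)
 \text{ can restore } x. \tag{R}
\end{equation}
Then there is a voter $d$ such that $f(\bt)=t_d$ for every $\bt$.
\end{proposition}

\begin{proof}
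\emph{Step 1: if $S$ can restore $x$ and $T$ can restore $y\neq x$,
then $S\cap T\neq\varnothing$.}
Suppose that $S$ and $T$ are disjoint. Passing to subsets, we may
assume that $S$ is a minimal set able to restore $x$, and that $T$ is a
minimal set able to restore $y$. Take $z\notin\{x,y\}$ and consider
\[
 \bt=\bigl(x^{S},\;y^{T},\;z^{N\setminus(S\cup T)}\bigr).
\]
Let $S$ restore $x$, turning $\bt$ into $\bt'$. Then
$S_x(\bt')\subseteq S$, so \eqref{eq:R} and minimality give
$S_x(\bt')=S$. Thus no vote has changed, and $f(\bt)=x$. By symmetry
$f(\bt)=y$, a contradiction.

\emph{Step 2: there are a voter $d$ and an alternative $x$ such that
$\{d\}$ can restore every $y\neq x$.}
Fix $x$ in the range of $f$. The set $N$ can restore $x$, and the empty
set cannot, because $f$ is not constant. Choose a minimal set $K$ that
can restore $x$, and a voter $d\in K$. Given $y\neq x$, take
$z\notin\{x,y\}$ and consider
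\[
 \br=\bigl(y^{\{d\}},\;x^{K\setminus\{d\}},\;z^{N\setminus K}\bigr).
\]
The winner is not $x$, since otherwise $K\setminus\{d\}$ could restore
$x$ by \eqref{eq:R}. Hence, by \eqref{eq:R} and Step~1, the winner has
a supporter in $K$, who can only be $d$. So $f(\br)=y$, and
\eqref{eq:R} says that $S_y(\br)=\{d\}$ can restore $y$.

\emph{Step 3: $d$ is a dictator.}
Given any $\bt$, take $y\notin\{x,f(\bt)\}$. The set $\{d\}$ can
restore $y$, and the supporters of $f(\bt)$ can restore $f(\bt)$. By
Step~1, $d$ is one of those supporters.
\end{proof}

To obtain Theorem~2 of ABF, it only remains to unwind the definitions.

\begin{theorem}\label{thm:main}
For an onto tops-only rule $f$ with $m\geq3$, these four statements are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f$ is NOMG;
\item $f$ is efficient, and the conditional veto holds for all proper
      coalitions;
\item $f$ is group strategy-proof;
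\item $f$ is dictatorial.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Longrightarrow$(ii). Suppose that a coalition $C$, possibly $N$,
violates the conditional veto. Then $x\in O(\bt_C)\setminus O(\br_C)$
for some $x$, $\bt_C$ and $\br_C$, where $\bt_C$ contains no vote for
$x$. If each $i\in C$ ranks $t_i$ first and $x$ last, the report
$\br_C$ satisfies (W), contrary to (i). So the conditional veto holds
for all coalitions. Since $N$ can veto any alternative by electing
another, it follows that an alternative with no votes never wins. The
winner is therefore always someone's top, and $f$ is efficient.

(ii)$\Longrightarrow$(iv). By Proposition~\ref{prop:restore}, it
suffices to check \eqref{eq:R}. Let $f(\bt)=x$ and $S=S_x(\bt)$. If $S$
were empty, all voters could rank $x$ last, contrary to efficiency. If
$S=N$, it can restore $x$ by voting $\bt$. Otherwise $C=N\setminus S$
is a proper coalition, and $\bt_C$ neither contains a vote for $x$ nor
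vetoes $x$. By the conditional veto, no report of $C$ vetoes $x$. This
says precisely that $S$ can restore $x$.

(iv)$\Longrightarrow$(iii). The outcome changes only if the dictator
misreports her top, and then she is worse off.

(iii)$\Longrightarrow$(i). If (W) holds with $x$, take $P_{-C}$ such
that $f(P_C,P_{-C})=x$. If (B) holds with $y$, take $P_{-C}$ such that
$f(P'_C,P_{-C})=y$. Either way, all members of $C$ prefer
$f(P'_C,P_{-C})$ to $f(P_C,P_{-C})$, contrary to (iii).
\end{proof}

\begin{remark}[The shortest route to dictatorship]\label{rem:direct}
For (i)$\Longrightarrow$(iv) alone, efficiency and the conditional veto
can be skipped. Let $f(\bt)=x$ and $C=N\setminus S_x(\bt)$. If $C$ is
empty, then $S_x(\bt)=N$ can restore $x$. Otherwise, let each $i\in C$
rank $t_i$ first and $x$ last. As $x\in O(\bt_C)$, any report of $C$
that vetoed $x$ would satisfy (W). So no report does, which gives
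\eqref{eq:R}, and Proposition~\ref{prop:restore} applies.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The route in Remark~\ref{rem:direct} uses only part of the hypotheses.
Condition (B) does not appear in it, and ontoness serves only to
exclude constant rules. The universal domain serves only to provide
each voter with a preference having any prescribed top and any other
prescribed bottom. Thus, on every product domain with this property and
$m\geq3$, a tops-only rule with no manipulation of type (W) is constant
or dictatorial.

The third alternative enters each step of
Proposition~\ref{prop:restore}, and it cannot be dispensed with. Simple
majority among three voters over two alternatives satisfies
\eqref{eq:R} and has no dictator.

\end{document}
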